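\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\Tr}{Tr}

\allowdisplaybreaks

\begin{document}

\title{Dense Triple Systems without Small Cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A {\it triple system} is a family of $3$-element sets, called edges. A {\it core} is a nonempty set of edges that covers no vertex exactly once. If a triple system has $n$ vertices and $\Omega(n^2)$ edges, how small a core must it contain? Solymosi and Solymosi proved that there is one on at most $15$ vertices, and conjectured that there is one on at most $9$. We disprove their conjecture by constructing systems with $\Omega(n^2)$ edges in which every core has at least $11$ vertices and at least $8$ edges. The number $8$ cannot be increased unless the $(7,4)$-conjecture of Brown, Erd\H{o}s, and S\'os is false. It follows that the largest set of binary vectors of length $n$ and weight $3$, any seven of them linearly independent, has size $\Theta(n^2)$.
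\end{abstract}

\section{Introduction}

A {\it triple system} $G$ consists of a finite set of vertices and a family of $3$-element sets of vertices, its edges. It is {\it linear} if no two edges share two vertices, and {\it $3$-partite} if its vertices are divided into three parts so that each edge meets every part. A {\it core} of $G$ is a nonempty set $K$ of edges such that any vertex lying in an edge of $K$ lies in at least two of them. The {\it size} of $K$ is its number of edges, and the {\it order} of $K$ is the number of vertices it covers. Counting incidences shows that
\begin{equation}\label{eqn:order-size}
2\cdot \mathrm{order}(K) \le 3\cdot \mathrm{size}(K).
\end{equation}
Let $f(n,k)$ be the greatest number of edges in a triple system with $n$ vertices and no core of order at most $k$. This quantity is nonincreasing in $k$, and we write $\kappa$ for the least $k$ such that $f(n,k) = o(n^2)$. Thus $\kappa$ measures how small a core is forced by quadratically many edges. That $\kappa$ is at most $15$ is the main result of D.~Solymosi and J.~Solymosi in \cite{SS}.

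\begin{theorem}[Solymosi and Solymosi]\label{thm:SS}
For every $\varepsilon > 0$ and all sufficiently large $n$, every triple system with $n$ vertices and at least $\varepsilon n^2$ edges has a core of order at most $15$.
\end{theorem}

In the same paper they made the following conjecture.

\begin{conjecture}[Solymosi and Solymosi]\label{conj:SS}
Theorem~\ref{thm:SS} remains true with $9$ in place of $15$.
\end{conjecture}

One reason for interest in Conjecture~\ref{conj:SS} is the problem of Brown, Erd\H{o}s, and S\'os (\cite{BES}), which asks whether, for each fixed $e \ge 3$, quadratically many edges force $e$ edges on at most $e+3$ vertices. Ruzsa and Szemer\'edi (\cite{RS}) proved this for $e=3$. The case $e=4$ is called the $(7,4)$-conjecture, and Conjecture~\ref{conj:SS} would imply the case $e=6$. Cores also arise in coding theory, where they are the ``stopping sets'' that obstruct iterative erasure decoding. Colbourn and Fujiwara (\cite{CF}) studied the small ones in Steiner triple systems.

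In a linear system, there are two kinds of core of order $9$ and size $6$, the {\it grid} and the {\it prism} (see Figure~\ref{fig:patterns}). Linear systems without grids were studied by F\"uredi and Ruszink\'o (\cite{FR}). The work closest to ours is that of Gishboliner and Shapira (\cite{GS}), who used conics over a finite field to construct grid-free linear systems with $\Omega(n^2)$ edges, and who discussed the connection with Conjecture~\ref{conj:SS}. We also use a conic to exclude grids. The new ingredient is an identity in characteristic $2$, which shows that every prism contains two edges on which a certain trace takes different values. Discarding half of the edges therefore destroys all of the prisms.

Our main result, Theorem~\ref{thm:main}, is that $f(n,10) = \Omega(n^2)$. Hence Conjecture~\ref{conj:SS} is false, and $11 \le \kappa \le 15$. Section~\ref{sec:patterns} reduces the problem to four kinds of pattern. Section~\ref{sec:construction} gives an explicit system that avoids two of them, the grid and the prism. In Section~\ref{sec:rare}, we show that the other two are rare enough in this system to be deleted, which proves the main result. Section~\ref{sec:matrices} applies it to sparse parity-check matrices. Section~\ref{sec:eight} shows that, if the $(7,4)$-conjecture holds, then our bound on the size of a smallest core is optimal and $\kappa$ is either $11$ or $12$.

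All constants implied by the symbols $O$, $\Omega$, and $\Theta$ are absolute, and $o(\cdot)$ refers to the limit $n \rightarrow \infty$.

\section{Every small core contains one of four patterns}\label{sec:patterns}

Let $G$ be a linear $3$-partite triple system. Call the vertices of one part {\it rows}, those of another {\it columns}, and those of the third {\it symbols}. Each edge then places a symbol in a cell of an array. Linearity says that no cell receives two symbols, and that no symbol is repeated in a row or in a column. We write $ij$ for the cell in row $i$ and column $j$.

Three of the patterns we need are shown in Figure~\ref{fig:patterns}. Dots mark cells that are not part of the pattern, and different letters stand for different symbols. The fourth is the {\it $k$-band}, defined for $k \ge 2$. It has two rows $r,r'$, columns $x_1,\ldots,x_k$, and symbols $s_1,\ldots,s_k$, where $s_i$ occupies the cells $(r,x_i)$ and $(r',x_{i+1})$, with indices taken modulo $k$. A copy of a pattern has {\it type} $XYZ$ if its rows lie in the part $X$, its columns in the part $Y$, and its symbols in the part $Z$.

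\begin{figure}[htp]
\centering
\begin{tabular}{ccccc}
$\begin{array}{|c|c|c|}\hline
\cdot & P & Q \\ \hline
P & \cdot & R \\ \hline
Q & R & \cdot \\ \hline
\end{array}$ & \qquad &
$\begin{array}{|c|c|c|}\hline
\cdot & P & Q \\ \hline
P & \cdot & R \\ \hline
R & Q & \cdot \\ \hline
\end{array}$ & \qquad &
$\begin{array}{|c|c|c|}\hline
Q & R & P \\ \hline
P & S & R \\ \hline
S & Q & \cdot \\ \hline
\end{array}$ \\
\rule{0pt}{3ex}grid & & prism & & pinwheel
\end{tabular}
\caption{Three cores, of orders $9$, $9$, and $10$.}\label{fig:patterns}
\end{figure}

\begin{theorem}\label{thm:patterns}
Let $G$ be a linear $3$-partite triple system with parts $X$, $Y$, and $Z$. Every core of $G$ of order at most $10$ contains one of the following:
\begin{enumerate}
\item a $k$-band with $2 \le k \le 4$, of type $XYZ$, $YXZ$, or $ZXY$;
\item a grid or a prism of type $XYZ$;
\item a pinwheel of type $XYZ$, $XZY$, or $YZX$.
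\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to consider a core $K$ of order at most $10$ that is minimal under inclusion. Discard the vertices not covered by $K$. By linearity, the degree of a vertex in $K$ is at most the cardinality of either of the other two parts. So each part has at least two vertices.

\emph{Case 1:} Some part has exactly two vertices. Take these as the rows, and take either of the other parts as the columns. Every column and every symbol lies in exactly two edges, one in each row. The two rows thus define two bijections from the columns to the symbols, which differ at every column. Composing one with the inverse of the other gives a permutation of the columns with no fixed point, and any cycle of this permutation gives a $k$-band with $k \ge 2$. The band has order $2k+2$, so $k \le 4$.

In the remaining cases the parts have cardinalities $3,3,3$ or $3,3,4$. We may take any two parts of cardinality $3$, in either order, as the rows and the columns, and so we may choose a type listed in the theorem. Each row and each column has at most one empty cell, and each symbol occurs two or three times.

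\emph{Case 2:} There are three symbols. If two of them occurred three times each, their six cells would form a smaller core. So $K$ has size $6$ or $7$.

Suppose that the size is $7$. We may assume that the empty cells are $11$ and $22$. One symbol occurs three times. It does not occupy $12,21,33$, since deleting $33$ would then leave a core. After exchanging the indices $1$ and $2$ in both the rows and the columns if necessary, it occupies $12,23,31$. The other filled cells are $13,21,32,33$, and among these only $21$ can have the same symbol as $33$. But then $21,23,31,33$ form a smaller core, a contradiction.

So the size is $6$, and we may assume that the empty cells are $11,22,33$. The symbols divide the filled cells into three pairs. The number of pairs with one cell in $\{12,23,31\}$ and one in $\{21,32,13\}$ is odd. Each such pair has the form $\{ij,ji\}$, because its cells share neither a row nor a column. If there are three such pairs, $K$ is a grid. If there is one, we may assume that it is $\{12,21\}$. The other pairs are then $\{23,31\}$ and $\{13,32\}$, and $K$ is a prism.

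\emph{Case 3:} There are four symbols. If all nine cells were filled, some symbol would occur three times, and deleting one of its cells would leave a core. So $K$ has size $8$ and each symbol occurs twice. We may assume that $33$ is empty. No two of $11,12,21,22$ have the same symbol, since deleting two such cells would leave a core. Hence each of these four cells is paired with one of $13,23,31,32$. After exchanging columns $1$ and $2$ if necessary, $13$ is paired with $21$. This forces $32$ to be paired with $11$, then $23$ with $12$, and then $31$ with $22$. So $K$ is a pinwheel.
\end{proof}

\section{Some dense systems have no grid and no prism}\label{sec:construction}

Let $q = 2^m$, where $m \ge 3$ is odd, and let $\Tr : \F_q \rightarrow \F_2$ be the trace, $\Tr(x) = x + x^2 + x^4 + \cdots + x^{2^{m-1}}$. It is additive, and it satisfies $\Tr(x^2) = \Tr(x)$ and $\Tr(1) = 1$. Therefore
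\begin{equation}\label{eqn:trace}
\Tr(x^2+x+1) = 1 \qquad \text{for all } x \in \F_q.
\end{equation}
Let $C$, $U$, and $V$ be disjoint copies of $\F_q^*$, $\F_q$, and $\F_q$, respectively. Define two $3$-partite triple systems with these parts by
\begin{align*}
\cA_q &= \{(c,u,v) \in C \times U \times V \,|\, v = c^2u + c\}, \\
\cH_q &= \{(c,u,v) \in \cA_q \,|\, \Tr(cu) = 0\}.
\end{align*}

\begin{theorem}\label{thm:construction}
The system $\cH_q$ is linear, has $3q-1$ vertices and $q(q-1)/2$ edges, and contains no grid and no prism.
\end{theorem}

We first set up some notation, which will be used again in the next section. For $\lambda \in \F_q^*$, the {\it scaling}
$$
(c,u,v) \mapsto (\lambda c,\ u/\lambda,\ \lambda v)
$$
is an automorphism of both $\cA_q$ and $\cH_q$. Consider a pattern of type $CUV$ with rows $c_1,c_2,c_3$ and columns $u_1,u_2,u_3$. Exactly one scaling makes $c_3 = 1$. Having applied it, put
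$$
h_i(u) = c_i^2 u + c_i + 1 \qquad (i = 1,2,3),
$$
so that $h_3$ is the identity. The symbol in a filled cell $ij$ is $h_i(u_j) + 1$. Thus, for filled cells $ij$ and $kl$,
\begin{equation}\label{eqn:same}
ij \text{ and } kl \text{ have the same symbol} \iff h_i(u_j) = h_k(u_l).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Each $c \in C$ lies in $q/2$ edges, which gives the edge count. An edge is determined by $c$ and $u$, and also by $c$ and $v$. Suppose that $(c,u,v)$ and $(c',u,v)$ are edges of $\cA_q$ with $c \neq c'$. Then $(c+c')^2u = c+c'$, so $cu + c'u = 1$. Since $\Tr(1) = 1$, only one of the two belongs to $\cH_q$. Hence $\cH_q$ is linear.

Grids and prisms are minimal cores with three vertices in each part. By Case 2 of the proof of Theorem~\ref{thm:patterns}, we need only exclude those of type $CUV$. Suppose that one is given, and scale it so that $c_3 = 1$. Write $c_1 = 1+a$ and $c_2 = 1+b$. The rows are distinct, so $a$, $b$, and $a+b$ are nonzero. We have
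$$
h_1(u) = (1+a^2)u + a, \qquad h_2(u) = (1+b^2)u + b.
$$
In both patterns, the cells $12$ and $21$ have the same symbol, so
\begin{equation}\label{eqn:twelve}
h_1(u_2) + h_2(u_1) = 0.
\end{equation}

In a grid, (\ref{eqn:same}) also gives $u_1 = h_1(u_3)$ and $u_2 = h_2(u_3)$. The left side of (\ref{eqn:twelve}) is then
$$
h_1(h_2(u_3)) + h_2(h_1(u_3)) = (1+a^2)b + a + (1+b^2)a + b = ab(a+b),
$$
which is nonzero. So there is no grid.

In a prism, (\ref{eqn:same}) gives $u_2 = h_1(u_3)$ and $u_1 = h_2(u_3)$ instead. Since
$$
h_1(h_1(u)) = (1+a^4)u + a^3, \qquad h_2(h_2(u)) = (1+b^4)u + b^3,
$$
equation (\ref{eqn:twelve}) becomes $(a+b)^4u_3 = a^3+b^3$. Setting $x = a/(a+b)$, we obtain
$$
c_1u_3 + c_2u_3 = (a+b)u_3 = \frac{a^3+b^3}{(a+b)^3} = 1 + \frac{ab}{(a+b)^2} = x^2+x+1.
$$
By (\ref{eqn:trace}), $\Tr(c_1u_3) + \Tr(c_2u_3) = 1$. But the cells $13$ and $23$ of a prism are filled, so both of these traces are $0$. This contradiction shows that there is no prism.
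\end{proof}

\section{The other small cores can be deleted}\label{sec:rare}

\begin{theorem}\label{thm:main}
For every $n \ge 24$, there is a linear $3$-partite triple system with $n$ vertices, at least $n^2/6144$ edges, and no core of order at most $10$. If $n = 3 \cdot 2^m$ with $m$ odd, then $6144$ may be replaced by $96$.
\end{theorem}

The proof rests on two counting lemmas. We count labeled copies of patterns, that is, injective assignments of vertices to the rows, columns, and symbols under which every filled cell is an edge. It is convenient to count them in the larger system $\cA_q$, because
\begin{equation}\label{eqn:flip}
(c,u,v) \mapsto (1/c,\ v,\ u)
\end{equation}
is an automorphism of $\cA_q$ that exchanges $U$ and $V$. Indeed, $v = c^2u+c$ is equivalent to $u = c^{-2}v + c^{-1}$.

\begin{lemma}\label{lem:bands}
Let $2 \le k \le 4$. The system $\cA_q$ has no $k$-band of type $CUV$. For each of the types $UCV$ and $VCU$, it has at most $2^kq^2$ copies of the $k$-band, and it has none if $k=2$.
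\end{lemma}

\begin{proof}
Since $m$ is odd, $q-1$ is divisible by neither $2$ nor $3$. The maps $x \mapsto x^k$ and $x \mapsto x^{2k}$ are therefore injective on $\F_q$.

Consider a $k$-band of type $CUV$, with rows $c,d$ and columns $u_1,\ldots,u_k$. Then $c^2u_i + c = d^2u_{i+1} + d$ for all $i$. Adding two consecutive equations gives
$$
c^2(u_i+u_{i+1}) = d^2(u_{i+1}+u_{i+2}).
$$
Multiply over all $i$ and cancel the nonzero factors $u_i + u_{i+1}$. The result is $c^{2k} = d^{2k}$, contrary to $c \neq d$.

By (\ref{eqn:flip}), it remains to treat type $UCV$. Fix the rows $u \neq w$, which can be done in fewer than $q^2$ ways. The columns $c_1,\ldots,c_k$ determine the symbols, and they satisfy
\begin{equation}\label{eqn:band}
uc_i^2 + wc_{i+1}^2 = c_i + c_{i+1} \qquad (1 \le i \le k).
\end{equation}
Summing over $i$ gives $(u+w)(c_1+\cdots+c_k)^2 = 0$. For $k=2$ this is impossible, as $c_1 \neq c_2$. In general, the left sides of (\ref{eqn:band}) are linear forms in $c_1^2,\ldots,c_k^2$ with determinant $u^k + w^k \neq 0$. So on the set $T \subseteq \F_q^k$ of solutions, each $c_i^2$ agrees with a fixed linear combination of $c_1,\ldots,c_k$. By induction on the degree, every polynomial agrees on $T$ with a linear combination of the $2^k$ squarefree monomials. Every function $T \rightarrow \F_q$ is given by a polynomial, and so $|T| \le 2^k$.
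\end{proof}

\begin{lemma}\label{lem:pinwheels}
The system $\cA_q$ has at most $6q^2$ pinwheels of each of the types $CUV$ and $CVU$, and at most $4q^2$ of type $UVC$.
\end{lemma}

\begin{proof}
Consider first a pinwheel of type $CUV$, scaled so that its rows are $c_1 = s$, $c_2 = t$, and $c_3 = 1$. Note that $s,t \neq 1$. By (\ref{eqn:same}), its four symbols give the equations
$$
u_2 = h_1(u_1), \quad u_1 = h_2(u_2), \quad h_1(u_3) = h_2(u_1), \quad h_2(u_3) = h_1(u_2).
$$
Substituting each of the first two into the other yields
\begin{equation}\label{eqn:pin-one}
\begin{aligned}
(1+st)^2u_1 &= st^2+t^2+t+1, \\
(1+st)^2u_2 &= s^2t+s^2+s+1.
\end{aligned}
\end{equation}
If $st = 1$, the first of these reads $0 = (t+1)^2$, which is false. So $s$ and $t$ determine $u_1$ and $u_2$, hence also $u_3$, and hence the whole pinwheel. The last two of the four equations are
$$
s^2u_3 + t^2u_1 = s+t, \qquad t^2u_3 + s^2u_2 = s+t.
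$$
Eliminating $u_3$ gives $t^4u_1 + s^4u_2 = (s+t)^3$. Together with (\ref{eqn:pin-one}), this implies
$$
t^4(st^2+t^2+t+1) + s^4(s^2t+s^2+s+1) + (s+t)^3(1+st)^2 = 0.
$$
As a polynomial in $t$, the left side has degree $6$ and leading coefficient $s+1 \neq 0$. So there are at most $6q$ pairs $(s,t)$. Undoing the scaling, there are at most $6q^2$ pinwheels of type $CUV$. By (\ref{eqn:flip}), the same bound holds for type $CVU$.

Now consider a pinwheel of type $UVC$, with rows $u_1,u_2,u_3$ and columns $v_1,v_2,v_3$. Write its symbols as $P = a$, $R = b$, $Q = 1/s$, and $S = 1/t$. Its eight cells give the equations
\begin{align}
v_3 &= a^2u_1+a, & v_1 &= a^2u_2+a, & v_3 &= b^2u_2+b, & v_2 &= b^2u_1+b, \label{eqn:pin-two}\\
u_3 &= s^2v_2+s, & u_1 &= s^2v_1+s, & u_3 &= t^2v_1+t, & u_2 &= t^2v_2+t. \label{eqn:pin-three}
\end{align}
Since $a \neq b$, we may scale so that $a+b = 1$. Let $\delta = u_1+u_2$, which is nonzero. The sum of the four equations (\ref{eqn:pin-two}) is $v_1+v_2 = \delta$. The sum of the four equations (\ref{eqn:pin-three}) is then $\delta = (s+t)^2\delta$, so $s+t = 1$. Comparing the two expressions for $v_3$ gives $a^2u_1 + b^2u_2 = 1$, and comparing the two for $u_3$ gives $s^2v_2 + t^2v_1 = 1$. Therefore
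$$
u_1 = 1 + b^2\delta, \qquad u_2 = 1 + a^2\delta, \qquad v_1 = 1 + s^2\delta.
$$
Inserting these values into $v_1 = a^2u_2+a$ and $u_1 = s^2v_1+s$, we find that
\begin{equation}\label{eqn:pin-four}
(a^4+s^2)\delta = a^2+a+1, \qquad (s^4+a^2+1)\delta = s^2+s+1.
\end{equation}
By (\ref{eqn:trace}), $a^2+a+1 \neq 0$, and hence $a^4+s^2 \neq 0$. So $a$ and $s$ determine $\delta$, and with it the whole pinwheel. Eliminating $\delta$ from (\ref{eqn:pin-four}) gives
$$
(a^2+a+1)(s^4+a^2+1) + (s^2+s+1)(a^4+s^2) = 0.
$$
As a polynomial in $s$, the left side has degree at most $4$, and it is nonzero because the coefficient of $s^3$ is $1$. So there are at most $4q$ pairs $(a,s)$, and at most $4q^2$ pinwheels of this type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be the largest number of the form $2^m$, with $m$ odd, such that $3q \le n$. Then $q \ge 8$ and $q > n/24$. Apply Theorem~\ref{thm:patterns} to $\cH_q$, with $(X,Y,Z) = (C,U,V)$. By Theorem~\ref{thm:construction}, every core of order at most $10$ contains one of the bands or pinwheels listed there. Call these bands and pinwheels {\it bad}. By Lemmas~\ref{lem:bands} and \ref{lem:pinwheels}, every bad pattern in $\cH_q$ has at least six edges, and their number is at most
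$$
2(8+16)q^2 + (6+6+4)q^2 = 64q^2.
$$
Keep each edge of $\cH_q$ independently with probability $1/4$, and then delete one edge from each bad pattern that survives. The resulting system has no core of order at most $10$, and its expected number of edges is at least
$$
\frac{q(q-1)}{8} - \frac{64q^2}{4^6} = \frac{7q^2}{64} - \frac{q}{8} \ge \frac{3q^2}{32}.
$$
Fix an outcome with at least this many edges, and add isolated vertices until there are $n$. We have $3q^2/32 > n^2/6144$ in all cases, and $3q^2/32 = n^2/96$ when $n = 3q$.
\end{proof}

By (\ref{eqn:order-size}), a core of size at most $7$ has order at most $10$. So we have proved the following.

\begin{corollary}\label{cor:false}
There are triple systems with $n$ vertices and $\Omega(n^2)$ edges in which every core has order at least $11$ and size at least $8$. In particular, Conjecture~\ref{conj:SS} is false.
\end{corollary}

\section{Tight bounds for sparse parity-check matrices}\label{sec:matrices}

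Identify each edge of a triple system on $n$ vertices with its incidence vector in $\F_2^n$. Call the system {\it $k$-independent} if any $k$ or fewer of these vectors are linearly independent, and let $N(n,k)$ be the greatest number of edges in such a system. Equivalently, $N(n,k)$ is the greatest length of a binary code with minimum distance more than $k$ that has a parity-check matrix with $n$ rows and three ones in each column.

Lefmann, Pudl\'ak, and Savick\'y (\cite{LPS}) studied this problem for arbitrary column weights; see also Naor and Verstra\"ete (\cite{NV}). The bounds in \cite{LPS} give $N(n,4) = \Theta(n^2)$, but they place $N(n,6)$ only between $\Omega(n^{9/5})$ and $O(n^2)$. Bertram-Kretzberg, Hofmeister, and Lefmann (\cite{BHL}) improved the lower bound by a factor of $(\log n)^{1/5}$. We show that the upper bound has the right order.

\begin{theorem}\label{thm:matrices}
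For every $n \ge 24$,
$$
\frac{n^2}{6144} \le f(n,10) \le N(n,7) \le N(n,6) \le \frac{n(n-1)}{3}.
$$
\end{theorem}

For completeness we include the upper bound. It comes from a standard pigeonhole argument, which we state in a form that also serves in the next section.

\begin{lemma}\label{lem:pigeonhole}
In a $2s$-independent triple system with $n$ vertices, at most $\binom{n}{2}$ sets of $s$ edges have exactly two vertices of odd degree.
\end{lemma}

\begin{proof}
Otherwise two distinct sets of $s$ edges have the same two vertices of odd degree. Their symmetric difference is a nonempty set of at most $2s$ edges whose incidence vectors sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
The first inequality is Theorem~\ref{thm:main}. A nonempty set of edges whose incidence vectors sum to zero is a core, so the second inequality follows from (\ref{eqn:order-size}). The third is immediate. For the fourth, take a $6$-independent system with $e$ edges, and let $d(x,y)$ be the number of edges containing the pair $\{x,y\}$. Two edges that share a pair have exactly two vertices of odd degree. Hence, by Lemma~\ref{lem:pigeonhole} with $s = 2$,
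\[
3e = \sum_{\{x,y\}} d(x,y) \le \sum_{\{x,y\}} \left(1 + \binom{d(x,y)}{2}\right) \le 2\binom{n}{2}. \qedhere
\]
\end{proof}

\section{Eight Edges and Twelve Vertices}\label{sec:eight}

The $(7,4)$-conjecture asserts that a triple system with $n$ vertices, in which no four edges cover at most seven vertices, has $o(n^2)$ edges. Under this hypothesis, neither the $8$ in Corollary~\ref{cor:false} nor the $7$ in Theorem~\ref{thm:matrices} can be increased.

\begin{theorem}\label{thm:conditional}
If the $(7,4)$-conjecture is true, then $N(n,8) = o(n^2)$, and consequently $\kappa \in \{11,12\}$.
\end{theorem}

\begin{proof}
Suppose that, for some $0 < \varepsilon < 1$ and arbitrarily large $n$, there is an $8$-independent system with $n$ vertices and at least $\varepsilon n^2$ edges. A random division of the vertices into three parts shows that it has a $3$-partite subsystem with at least $2\varepsilon n^2/9$ edges. By Lemma~\ref{lem:pigeonhole}, at most $n^2/2$ pairs of these edges share two vertices. Keep each edge independently with probability $\varepsilon/9$, and delete one edge from each such pair that survives. Some outcome is a linear $3$-partite system $G$ with at least $\gamma n^2$ edges, where
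$$
\gamma = \frac{2\varepsilon^2}{81} - \frac{\varepsilon^2}{162} = \frac{\varepsilon^2}{54}.
$$

Consider four edges of $G$ that cover at most seven vertices. They cover at least two vertices of each part, since four edges through a common vertex cover nine. So in two of the parts they cover exactly two vertices, and they fill a $2 \times 2$ array with two or three symbols. With two symbols, their incidence vectors would sum to zero. Hence there are three symbols, and exactly two vertices have odd degree. By Lemma~\ref{lem:pigeonhole} with $s=4$, there are at most $n^2/2$ such sets of four edges in $G$.

Now keep each edge of $G$ independently with probability $\gamma^{1/3}$, and delete one edge from each such set that survives. Some outcome has at least $\gamma^{4/3}n^2/2$ edges, no four of which cover at most seven vertices. For large $n$ this contradicts the $(7,4)$-conjecture. So $N(n,8) = o(n^2)$.

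By (\ref{eqn:order-size}), a core of size at most $8$ has order at most $12$. Thus $f(n,12) \le N(n,8)$, which gives $\kappa \le 12$. Theorem~\ref{thm:main} gives $\kappa \ge 11$.
\end{proof}

Without the $(7,4)$-conjecture, we know only that $11 \le \kappa \le 15$. With it, the value of $\kappa$ is decided by the following question, which we leave open.

\begin{question}
Is $f(n,11) = o(n^2)$?
\end{question}

\end{document}
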